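\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hD}{\widehat D}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\hR}{\widehat R}
\newcommand{\wT}{\widetilde T}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hop}{\vskip .2cm\noindent}

\newtheorem{enonce}{}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[enonce]{Corollary}
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{defi}[enonce]{Definition}

\title{On parallel nilpotent symmetric $2$-tensorfields on cones over complete pseudo-Riemannian manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

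\begin{abstract}
We classify the complete pseudo-Riemannian manifolds of signature $(p,q)$, $p\geq q$, whose cone has a parallel symmetric endomorphism of square zero. Previously only a dense open subset of these manifolds had been described. Each of them is given globally by an explicit metric on an open subset of a flat vector bundle, and we characterize the complete metrics of this form. In the Lorentzian case they come from pairs of non-trapping asymptotically conic Riemannian manifolds that fit together into a homotopy sphere. The description holds locally in every signature, but it fails globally whenever $1\leq p<q$. We also give complete real analytic examples with non-constant curvature.
\end{abstract}

\section{Introduction.}
Let $(M,g)$ be a connected pseudo-Riemannian manifold of signature $(p,q)$, where $p$ counts the positive directions. Its \emph{cone} is $\hM=\R_+^*\times M$ with the metric $\hg=dr^2+r^2g$. The map $T\mapsto\alpha=T(\partial_r,\partial_r)$ is a bijection between the parallel symmetric $2$-tensorfields on $\hM$ and the solutions on $M$ of the Obata equation
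$$(*)\qquad DDD\alpha(X,Y,Z)+2\,d\alpha(X)g(Y,Z)+d\alpha(Y)g(X,Z)+d\alpha(Z)g(X,Y)=0,$$
see \cite{Ga,MM}. Gallot \cite{Ga} and Tanno \cite{Ta} proved that a complete Riemannian manifold with a non-constant solution is covered by the round sphere. Matveev and Mounoud \cite{MM} reached the same conclusion for closed manifolds of any signature.

Complete indefinite manifolds were studied by Mounoud \cite{Mo}, following Alekseevsky, Cort\'es, Galaev and Leistner \cite{ACGL}. Let $\wT$ be the endomorphism associated to $T$. If $(*)$ has a non-constant solution, a non-trivial $T$ can be chosen with $\wT^2=\wT$, $\wT^2=-\Id$ or $\wT^2=0$ (\cite[Proposition 2.6]{Mo}). The first two cases are classified in \cite{Mo}. In the third one, Theorem 1 of \cite{Mo} describes the components of the dense open set $\{\alpha\neq0\}$. It does not say how they are attached to $\alpha^{-1}(0)$, nor which of the resulting metrics are complete, and the classification is left open there.

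More is known when $\wT$ has rank one. Up to sign and a double cover, the cone then has a parallel lightlike vectorfield. The components of $\{\alpha\neq0\}$ are warped products $-ds^2+e^{2s}h$ with $h$ complete, and $\alpha^{-1}(0)$ is a totally geodesic hypersurface, which is non-empty if $g$ is indefinite. See Bertola and Gouthier \cite[Theorem 4.3]{BG} and Leistner \cite[Theorem 1.1]{Le}, and also \cite{ACGL,ACL} for local results. Bertola and Gouthier found moreover that the curvature of $h$ must decay along spacelike geodesics, and they built a complete example with non-constant curvature by gluing. These results again describe the metric only outside $\alpha^{-1}(0)$.

We describe the whole manifold, for tensors of any rank. Take a manifold $P$ with a symmetric $2$-tensorfield $\kappa$, a pseudo-Euclidean vector bundle $\VV\to P$ with a metric connection $\nabla$, and a section $f$ of $\VV$. Under the conditions of Definition \ref{datum}, the formula
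\begin{equation}\label{model}
g=\frac{\kappa+2\la\nabla f,\nabla w\ra}{\lambda}-\frac{d\lambda^2}{4\lambda^2},\qquad \lambda=1+2\la f,w\ra,
\end{equation}
defines a metric on $\{w\in\VV\,|\,\lambda>0\}$, and $\alpha=\la f,f\ra/\lambda$ is a solution of $(*)$ of nilpotent type. We call these manifolds \emph{models}.
\hop
{\bf Theorems \ref{main} and \ref{complete}}
{\sl Let $(M,g)$ be complete, of signature $(p,q)$ with $p\geq q$. If its cone has a parallel symmetric $2$-tensorfield $T\neq0$ with $\wT^2=0$, then $(M,g,T)$ is globally a model, with $\nabla$ flat. Reciprocally, a model with $\nabla$ flat is complete if and only if its data satisfy the conditions (C1)--(C3) of Section \ref{sec-compl}.}
\hop
The case $\wT^2=-\Id$ only occurs for $q=p+1$. Together with \cite{Mo}, this therefore finishes the classification of the complete manifolds with a non-constant solution of $(*)$ in all signatures $p\geq q$. The Lorentzian statement is the simplest one.
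\hop
{\bf Theorem \ref{lorentz}}
{\sl A complete manifold of signature $(n-1,1)$, $n\geq3$, with a non-constant solution of $(*)$ either has constant curvature $1$ or is, up to a double cover, one of the following:
\begin{itemize}
\item a warped product $-ds^2+\cosh^2(s)h$, with $h$ complete Riemannian;
\item a model over a Riemannian homotopy sphere $(P,\kappa)$, where $f$ is a function with regular value $0$ and the metric $df^2/f^4+\kappa/f^2$ on $\{f\neq0\}$ is non-trapping.
\end{itemize}}
\noindent
The hypothesis $p\geq q$ cannot be weakened. Theorem \ref{sharp} gives a complete counterexample in each signature $1\leq p<q$, and simply connected ones for $p$ odd and $q\geq p+3$. For $p<q$ we prove that $M$ is a model near each of its points, but we do not obtain a global classification. Finally, Theorem \ref{examples} and Corollary \ref{proj} answer two questions of \cite{Mo}, on real analytic examples and on the degree of mobility.

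The local form (\ref{model}) is an adaptation to cones of the known normal forms of metrics with a parallel nilpotent endomorphism (see Boubel \cite{Bo}). The new point is that it is global, and this is proved in two steps. First, an argument modelled on Gallot's shows that the image of $\wT$ lies in the nullity of the curvature. Then we show that the foliation it defines on $M$ is a fibration. For this we apply to parallel transport along the leaves the dimension count that Calabi and Markus \cite{CM} used for space forms.

\section{Parallel nilpotent tensors on the cone over a manifold.}
\subsection{Geodesics of the cone.}
We write $\hD$ and $\hR$ for the Levi-Civita connection and the curvature of $\hg$. A vector $X$ is \emph{spacelike} if $\hg(X,X)>0$, and then $|X|=\sqrt{\hg(X,X)}$. The vectorfield $E=r\partial_r$ satisfies $\hD E=\Id$ and $\hR(E,\cdot)=0$. Hence radial parallel transport identifies $(T\hM,\hg,\hD)$ with the pull-back of the bundle
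$$\TT=T\hM|_{r=1}=\R\xi\oplus TM,\qquad \xi=\partial_r,$$
and $E$ becomes $r\xi$. Along a geodesic $c$ of $\hM$, the vector $E(c(t))$ is the parallel translate of $E+t\dot c(0)$. Thus $r^2(c(t))=\hg(E+t\dot c(0),E+t\dot c(0))$. We call the right hand side the \emph{radial polynomial} of $c$. It makes sense for all $t\in\R$.

\begin{lem}[compare \cite{ACGL,Le}]\label{geod}
The manifold $(M,g)$ is complete if and only if every maximal geodesic of $\hM$ whose radial polynomial is positive on $[0,1]$ is defined on $[0,1]$.
\end{lem}
{\bf Proof.} Let $\gamma$ be a non-constant geodesic of $M$ with $g(\gamma',\gamma')=1$, $0$ or $-1$. The immersion $(r,s)\mapsto(r,\gamma(s))$ is totally geodesic. The induced connection is flat, with affine coordinates $(r\cos s,r\sin s)$, $(r,rs)$ or $(r\cosh s,r\sinh s)$ respectively. Every non-radial geodesic of $\hM$ is a straight line in such a surface. The segments issued from $s=0$ with positive radial polynomial reach exactly the values $|s|<\pi$ in the first case, and all values of $s$ in the other two. Both implications follow. $\Box$
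\hop
Suppose $M$ complete. Let $\Omega_m$ be the cone of those $X\in\TT_m$ for which the segment $[\xi,X]$ consists of spacelike vectors. For $X\in\Omega_m$ we can write
$$\exp_{(r,m)}(X-r\xi)=(|X|,e(X)).$$
Let $\tau_X:\TT_m\to\TT_{e(X)}$ be the parallel transport along this geodesic, so that $\tau_XX=|X|\xi$. By the proof above, $e(X)$ and $\tau_X$ depend only on the ray $\R_+^*X$. In particular, let $X=\cos(t)\xi+\sin(t)Y$, where $Y\in T_mM$ is unit spacelike and $0\leq t<\pi$. Then $X\in\Omega_m$, $e(X)=\exp_m(tY)$, and $\tau_X$ is the $\hD$-parallel transport along the geodesic $s\mapsto\exp_m(sY)$, $0\leq s\leq t$.

\subsection{Basic properties.}
From now on $T\neq0$ is parallel and $\wT^2=0$. The distributions $L=\mathrm{Im}\,\wT$ and $K=\ker\wT=L^\perp$ are parallel, and $L\subset K$. Let $k$ be the rank of $L$ and $(a,b)$ the signature of $K/L$. We have
$$p+1=k+a,\qquad q=k+b.$$
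The bundle $L$ carries the parallel non-degenerate form $\la\wT X,\wT Y\ra=T(X,Y)$, and $\hg(X,\ell)=\la\wT X,\ell\ra$ for $\ell\in L$. Since $d\alpha=2T(\xi,\cdot)$ on $TM$ and $\wT$ is nilpotent, the critical points of $\alpha$ are the points where $\xi\in K$.

\begin{lem}\label{pure}
The tensor $R'(X,Y,Z,U)=T(\hR(X,Y)Z,U)$ has the symmetries of a curvature tensor, and $\hR(X,\wT Y)=\wT\hR(X,Y)$. In particular $\hR(X,\ell)\ell'=0$ for $\ell,\ell'\in L$.
\end{lem}
{\bf Proof.} The operator $\hR(X,Y)$ is skew-adjoint and commutes with the self-adjoint operator $\wT$. So $R'$ is skew in $(Z,U)$. It is also skew in $(X,Y)$ and satisfies the first Bianchi identity, hence it is symmetric in the two pairs. Therefore $\hg(\hR(X,\wT Y)Z,U)=R'(Z,U,X,Y)=R'(X,Y,Z,U)$. Finally $\hR(X,\wT Y)\wT Z=\wT^2\hR(X,Y)Z=0$. $\Box$

\begin{prop}\label{flat}
Let $M$ be complete. Then $\alpha$ has a critical point if and only if $a>0$, and this holds if $p\geq q$. In that case $\hR(\cdot,\ell)=0$ for all $\ell\in L$, and the bundle $L$ is flat.
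\end{prop}
{\bf Proof.} At a critical point $K$ contains the spacelike vector $\xi$, so $a>0$. If $p\geq q$, then $a=b+p+1-q>0$.

Suppose $a>0$ and let $m\in M$. Choose a spacelike $X\in K_m$ with $\hg(X,\xi)\geq0$. Then $X\in\Omega_m$, so the geodesic $c$ from $(1,m)$ with velocity $X-\xi$ is defined on $[0,1]$. Extending $X$ by parallel transport, we have $E=X-(1-t)\dot c$ along $c$. In particular $e(X)$ is a critical point.

The tensor $R'$ vanishes when one of its arguments is in $K$. As $K$ is parallel, so does each $\hD_YR'$. The second Bianchi identity then gives $\hD_XR'=0$. Moreover $\mathcal L_ER'=2R'$, that is $\hD_ER'=-2R'$. Hence $(1-t)\hD_{\dot c}R'=2R'$, and $(1-t)^2R'$ is parallel along $c$. It vanishes at $t=1$, so $R'=0$ at $(1,m)$. Thus $\wT\hR=0$ everywhere, and Lemma \ref{pure} concludes. $\Box$

\section{Description of the manifold across the zero set of $\alpha$.}
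\subsection{The models.}
\begin{defi}\label{datum}
Let $P$ be a connected manifold with a symmetric $2$-tensorfield $\kappa$, possibly degenerate. Let $\VV\to P$ be a vector bundle of rank $k\geq1$ with a non-degenerate symmetric form $\la\,,\ra$, a metric connection $\nabla$ and a section $f$. Put
$$Q=\R_+^*\times P,\qquad G=d\rho^2+\rho^2\kappa,\qquad u=\rho f,$$
where $\rho$ is the coordinate on $\R_+^*$. We say that $(P,\kappa,\VV,f)$ is a \emph{datum} if
\begin{enumerate}
\item $\nabla u:TQ\to\VV$ is onto and $G$ is non-degenerate on its kernel,
\item the curvature of $\nabla$ annihilates $f$.
\end{enumerate}
The datum is \emph{flat} if $\nabla$ is flat. Its \emph{model} is the open set $\{\lambda>0\}$ of $\VV$ with the tensorfield (\ref{model}), in which $\nabla w:T\VV\to\VV$ is the vertical projection.
\end{defi}
Let $W$ be the total space of the pull-back of $\VV$ to $Q$, and let $v$ be the variable in its fibres. On $W$ we define
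\begin{equation}\label{cone}
\hg=G+2\la\nabla u,\nabla v\ra,\qquad T=\la\nabla u,\nabla u\ra,\qquad r^2=\rho^2+2\la u,v\ra .
\end{equation}

\begin{prop}\label{converse}
A model is a pseudo-Riemannian manifold, diffeomorphic to $\VV$, and its cone is the open set $\{r^2>0\}$ of $(W,\hg)$. The tensorfield $T$ is parallel, $\wT^2=0$, $L$ is the vertical distribution and $\alpha=\la f,f\ra/\lambda$.
\end{prop}
{\bf Proof.} Vertical vectors are isotropic, and they are orthogonal exactly to the vectors annihilated by $\nabla u$. So $\hg$ is non-degenerate if and only if condition 1 holds. The vector $\wT X$ is the vertical vector $\nabla_Xu$. This gives $L$ and $\wT^2=0$, and it identifies $K/L$ with $(\ker\nabla u,G)$.

The dilations of $(\rho,v)$ by a factor $t$ multiply $\hg$ by $t^2$, and their generator $E$ satisfies $\hg(E,\cdot)=\frac12d(r^2)$. Thus $\hD E=\Id$ on $W$, and $\{r^2>0\}$ is the cone over $\{r=1\}$. Put $v=\rho w$. Then $r^2=\rho^2\lambda$ and
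$$\hg=\rho^2\big(\kappa+2\la\nabla f,\nabla w\ra\big)+\rho\,d\rho\,d\lambda+\lambda\,d\rho^2 .$$
Substituting $\rho=\lambda^{-1/2}$ gives (\ref{model}). Also $\alpha=\la u,u\ra/r^2=\la f,f\ra/\lambda$. The map $w\mapsto w'=w/\sqrt\lambda$ is a fibre preserving diffeomorphism from the model onto $\VV$, because $\sqrt\lambda=\la f,w'\ra+\sqrt{1+\la f,w'\ra^2}$.

Varying $v$ in the energy functional shows that $\nabla_t\nabla_tu=0$ along geodesics. So the symmetric part of the covariant derivative of the $\VV$-valued form $\nabla u$ vanishes. Its skew part vanishes by condition 2. Hence $\nabla u$ is parallel, and so is $T$. $\Box$
\hop
Suppose that $\VV=P\times\R$ is the trivial bundle. On $\{f\neq0\}$, the substitution $e^s=|f|/\sqrt\lambda$ turns (\ref{model}) into $-ds^2+e^{2s}(df^2/f^4+\kappa/f^2)$. This is the warped product of \cite{BG,ACGL,Mo,Le}.

Let $\phi$ be a section of a flat $\VV$ with $\lambda\circ\phi>0$. Replacing $(\kappa,f)$ by $(\phi^*g,f/\sqrt{\lambda\circ\phi})$ will be called a \emph{change of section}.

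\subsection{The structure theorem.}
\begin{thm}\label{main}
Let $(M,g)$ be a connected manifold of signature $(p,q)$ whose cone has a parallel symmetric $2$-tensorfield $T\neq0$ with $\wT^2=0$.
\begin{enumerate}
\item Near each of its points, $(M,g,T)$ is isomorphic to an open subset of a model.
\item If $g$ is complete and $\alpha$ has a critical point, the data of these models can be taken flat.
\item If $g$ is complete and $p\geq q$, then $(M,g,T)$ is isomorphic to the model of a flat datum. This datum is unique up to isomorphism and change of section.
\end{enumerate}
\end{thm}
{\bf Proof.} Since $\xi\notin L$, the bundle $L$ projects onto a distribution $\mathcal F\subset TM$ of rank $k$. Let $\sigma:P\to M$ be an immersion whose tangent spaces are complementary to $\mathcal F$. Put
$$\kappa=\sigma^*g,\qquad\VV=\sigma^*L,\qquad f=\wT\xi\circ\sigma,$$
and give $\VV$ the connection induced by $\hD$. Let $\widehat\sigma:Q\to\hM$ be the map $(\rho,x)\mapsto(\rho,\sigma(x))$, and put $\Psi(z,v)=\exp_{\widehat\sigma(z)}(v)$.

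\begin{lem}\label{psi}
The quadruple $(P,\kappa,\VV,f)$ is a datum. The map $\Psi$ is a local diffeomorphism which commutes with dilations and pulls $\hg$, $T$, $r^2$ back to (\ref{cone}). It is defined near the zero section, and on all of $\{r^2>0\}$ if $M$ is complete.
\end{lem}
{\bf Proof of Lemma \ref{psi}.} We have $\widehat\sigma^*\hg=G$ and $u=\wT E\circ\widehat\sigma$, hence $\nabla u=\wT\circ d\widehat\sigma$. The geodesic $t\mapsto\exp_{\widehat\sigma(z)}(tv)$ has radial polynomial $\rho^2+2t\la u,v\ra$. This gives $\Psi^*r^2$ and, by Lemma \ref{geod}, the domain of $\Psi$.

The geodesic is tangent to $L$. By Lemma \ref{pure}, its Jacobi fields are affine in a parallel frame. Therefore $d\Psi(\dot z,\dot v)$ is the parallel translate of $d\widehat\sigma(\dot z)+\nabla v(\dot z,\dot v)$. The image of $d\widehat\sigma$ is complementary to $L$, so $d\Psi$ is invertible, and the formulas for $\Psi^*\hg$ and $\Psi^*T$ follow. Condition 1 holds because $\Psi^*\hg$ is non-degenerate. Condition 2 holds because $\hR(\cdot,\cdot)\wT\xi=\wT\hR(\cdot,\cdot)\xi=0$. $\Box$
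\hop
Taking for $P$ a small transversal through a given point proves part 1. Part 2 then follows from Proposition \ref{flat}.

We now suppose that $M$ is complete and $p\geq q$, so that $\hR(\cdot,\ell)=0$ for $\ell\in L$. Let $\CC_m$ be the set of spacelike vectors in $\R_+^*\xi+L_m$, that is
$$\CC_m=\{\mu\xi+\ell\ |\ \mu>0,\ \ell\in L_m,\ \mu+2\hg(\xi,\ell)>0\}.$$
It is a convex cone contained in $\Omega_m$. If $X\in\CC_m$, then $\tau_X$ preserves $L$ and sends $X$ to $|X|\xi$, so it maps $\CC_m$ onto $\CC_{e(X)}$.

\begin{lem}\label{triangle}
Let $X\in\CC_m$ and $Z\in\Omega_m$, and suppose that $Z'=\tau_XZ$ belongs to $\Omega_{e(X)}$. Then $e(Z')=e(Z)$ and $\tau_{Z'}\circ\tau_X=\tau_Z$.
\end{lem}
{\bf Proof of Lemma \ref{triangle}.} We may assume $X=\xi+\ell$. For $s\in[0,1]$, let $c_s$ be the geodesic starting from $\exp_{(1,m)}(s\ell)$ whose velocity is the parallel translate of $Z-\xi-s\ell$. Its radial polynomial is the squared norm of $(1-t)(\xi+s\ell)+tZ$. For fixed $t\in[0,1]$ this is an affine function of $s$, positive at $s=0$ and at $s=1$. So every $c_s$ is defined on $[0,1]$.

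The Jacobi field $J=\partial_sc_s$ has initial conditions $J(0)=\ell$ and $J'(0)=-\ell$. As $\hR(\cdot,L)=0$, it equals $(1-t)\ell$, with $\ell$ extended by parallel transport. Thus $c_s(1)$ does not depend on $s$. Moreover $\hR(\dot c_s,J)=0$, so the pull-back of $\hD$ to the square $[0,1]^2$ is flat. Parallel transport along its boundary gives the second equality. $\Box$
\hop
In particular, if $m'\in e(\CC_m)$ then $e(\CC_{m'})=e(\CC_m)$. So the sets $e(\CC_m)$ are the classes of an equivalence relation on $M$. By the formula for $d\Psi$, they are the leaves of $\mathcal F$.

Let $\CC^1\subset\TT$ be the manifold of unit vectors of the cones $\CC_m$. It is closed in $\TT$, because $L$ contains no unit vector. The graph of the relation is the image of
$$\Phi:\CC^1\to M\times M,\qquad \Phi(X)=(m,e(X))\quad\text{for }X\in\CC_m.$$
This map is an immersion, again by the formula for $d\Psi$.

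\begin{lem}\label{proper}
The map $\Phi$ is proper and injective.
\end{lem}
{\bf Proof of Lemma \ref{proper}.} Choose a positive definite subbundle $T^+M\subset TM$ of rank $p$, and put $\TT^+=\R\xi\oplus T^+M$. For $Y\in T_mM$, let $\Pi(Y)$ be the $\hD$-parallel transport along $s\mapsto\exp_m(sY)$, $0\leq s\leq1$. By completeness it is defined and continuous on all of $TM$.

Let $X\in\CC^1_m$ and $m'=e(X)$. We have
$$\dim\big(\TT^+_m\cap\tau_X^{-1}\TT^+_{m'}\big)\geq2(p+1)-(p+q+1)\geq1 ,$$
so this intersection contains two opposite unit vectors. Since $X\neq-\xi$, one of them, say $Z$, differs from both $-\xi$ and $-X$. Then $Z$ and $\tau_XZ$ are unit vectors of $\TT^+$ different from $-\xi$, so they lie in $\Omega_m$ and $\Omega_{m'}$. By Lemma \ref{triangle} there are $Y\in T_m^+M$ and $Y'\in T^+_{m'}M$, of length at most $\pi$, such that
$$\exp_mY=\exp_{m'}Y',\qquad \tau_X=\Pi(Y')^{-1}\Pi(Y).$$
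Now let $X_j$ be a sequence in $\CC^1$ such that $\Phi(X_j)$ converges. The corresponding $Y_j$ and $Y'_j$ stay in a compact subset of $TM$. Along a subsequence they converge, hence so do $\tau_{X_j}$ and $X_j=\tau_{X_j}^{-1}\xi$. As $\CC^1$ is closed, $\Phi$ is proper.

If $\Phi(X)=\Phi(X')=(m,m')$, then $e(\tau_XX')=m'$ by Lemma \ref{triangle}. So for injectivity it is enough to show that $X\in\CC_m^1$ and $e(X)=m$ imply $X=\xi$. Put $\tau=\tau_X$. It preserves $\CC_m$, and $e\circ\tau=e$ on $\CC_m$. Thus the vectors $\tau^j\xi$, $j\geq0$, lie in the compact set $\Phi^{-1}(m,m)$. The convex hull of this set is a compact subset of $\CC_m$. Hence the means $\frac1N\sum_{j<N}\tau^j\xi$ accumulate at some $Z\in\CC_m$, and $\tau Z=Z$. Lemma \ref{triangle} gives $\tau_Z\circ\tau=\tau_Z$. So $\tau=\Id$ and $X=\tau^{-1}\xi=\xi$. $\Box$
\hop
The graph of the relation is therefore a closed submanifold of $M\times M$, and its first projection is a submersion. By Godement's criterion, the quotient $P$ is a Hausdorff manifold and $M\to P$ is a submersion.

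Let $\sigma$ be a section over a connected open set $U\subset P$. The map $w\mapsto e(\xi+w)$, from the model of the associated datum to the preimage of $U$, is a local isometry by Lemma \ref{psi}. It is bijective by Lemma \ref{proper}. By Proposition \ref{converse} this model is diffeomorphic to $\sigma^*L$ over $U$. So $M\to P$ is a locally trivial bundle with fibre $\R^k$. Its fibre being contractible, it has a global smooth section. Taking $U=P$, we see that $(M,g,T)$ is a model. Its datum is flat by Proposition \ref{flat}.

Every datum is the one associated to the zero section of its model. The manifold $P$ is the leaf space of $\mathcal F$, and the flat bundle $\VV$ is the one to which $L$ descends. So the only choice made is that of the section. Finally, under the identification of $L$ with $\VV$ we have $\wT\xi=f/\sqrt\lambda$. Hence the datum associated to another section $\phi$ is obtained by a change of section. $\Box$

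\section{Completeness of the models.}\label{sec-compl}
Let $(P,\kappa,\VV,f)$ be a flat datum. Completeness is not affected by passing to the universal cover of $P$. We may thus assume $\VV=P\times V$, so that $u:Q\to V$ is a submersion. Its fibres are of two kinds.
\begin{itemize}
\item The set $\Sigma=f^{-1}(0)$ is a submanifold of $P$, possibly empty, on which $\kappa$ is non-degenerate. The fibre $u^{-1}(0)$ is the cone over $(\Sigma,\kappa)$.
\item For $\theta\neq0$, the fibre $N_\theta=u^{-1}(\theta)$ is identified with the set of points of $P$ where $f=\varphi\theta$ with $\varphi>0$. The metric induced by $G$ on it is
$$h=\frac{d\varphi^2}{\varphi^4}+\frac{\kappa}{\varphi^2}.$$
\end{itemize}
Near $\Sigma$, the metric $h$ has the form of a scattering metric in the sense of Melrose \cite{Me}. See \v Cap and Gover \cite{CG} for its relation to projective compactifications.

We call \emph{trajectory} a curve $c$ in $Q$ such that $u\circ c$ is an affine function of $t$ and $c$ is critical for $\int G(\dot c,\dot c)\,dt$ among the compactly supported variations that leave $u\circ c$ unchanged. The trajectories with $u\circ c$ constant are the geodesics of the fibres of $u$.

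\begin{thm}\label{complete}
The model is complete if and only if the following three conditions hold.
\begin{itemize}
\item[(C1)] The manifold $(\Sigma,\kappa)$ is complete.
\item[(C2)] Every maximal trajectory with $u(c(t))=u_0+tu_1$ and $0\notin u_0+\R u_1$ is defined on $\R$.
\item[(C3)] For each $\theta\neq0$, every spacelike geodesic $y:[0,\infty[\,\to N_\theta$ has a limit in $P$.
\end{itemize}
If $k=1$, condition (C2) just means that the manifolds $(N_\theta,h)$ are complete.
\end{thm}
{\bf Proof.} Let $\mathcal E(c)$ be the Euler--Lagrange covector of $G$ along a curve $c$. The geodesic equations of $W=Q\times V$ for a curve $(c,v)$ are
$$\ddot u=0,\qquad \mathcal E(c)+\la du,\ddot v\ra=0 .$$
So geodesics of $W$ project onto trajectories. Each trajectory lifts to a geodesic on its whole interval of definition. Adding a constant $v_0$ to $v$ gives another lift, and it adds $2\la u(t),v_0\ra$ to the radial polynomial.

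The constant vertical vectorfields of $W$ are parallel. Hence $\hD$ projects to a torsion free connection $\nabla^Q$ on $Q$, whose geodesics are the trajectories. It is invariant under dilations and $\nabla^QE=\Id$, where $E=\rho\partial_\rho$.

\begin{lem}\label{extend}
Let $c:[0,t_1[\,\to Q$ be a trajectory, with $t_1<\infty$. If its projection to $P$ is non-constant and has a limit at $t_1$, then $c$ extends beyond $t_1$.
\end{lem}
{\bf Proof of Lemma \ref{extend}.} For vectorfields $X,Y$ on $P$ we can write $\nabla^Q_XY=\nabla^P_XY-\beta(X,Y)E$, where $\nabla^P$ is a connection and $\beta$ a symmetric tensor on $P$. The geodesic equation shows that $c=(1/z(s),\gamma(s))$, where $\gamma$ is a geodesic of $\nabla^P$ and
$$z''+\beta(\gamma',\gamma')z=0,\qquad dt=ds/z^2 .$$
The end of $\gamma$ lies in a convex normal neighbourhood of its limit. So the limit is reached at a finite value $s_1$, and $\gamma$ extends beyond $s_1$. The solution $z$ of the linear equation extends too. If $z(s_1)=0$, then $\int ds/z^2$ diverges, which contradicts $t_1<\infty$. Thus $z(s_1)>0$ and $c$ extends. $\Box$
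\hop
Next we determine the trajectories with $u=\mu(t)\theta$, where $\mu$ is affine, on an interval where $\mu>0$. Each point of $u^{-1}(\R_+^*\theta)$ is the dilate $\mu\cdot y$ of a unique $y\in N_\theta$. In these coordinates $G=\mu^2h+d\mu\,d(\mu\rho(y)^2)$. When $\dot\mu$ is constant, the last term contributes a total derivative to the Lagrangian. So these trajectories are the curves
\begin{equation}\label{radial}
c(t)=\mu(t)\cdot y(s(t)),\qquad \dot s=\mu^{-2},\qquad y\text{ a geodesic of }N_\theta .
\end{equation}
Suppose $\dot\mu\neq0$ and let $t_0$ be the zero of $\mu$. The vector $E+(t_0-t)\dot c(t)$ is the dilate of $(t_0-t)\mu^{-2}y'$, and it lies in $\ker du$. Therefore
\begin{equation}\label{value}
\text{the radial polynomial of any lift of $c$ takes the value }h(y',y')/\dot\mu^2\text{ at }t_0 .
\end{equation}

Suppose that the model is complete. A trajectory in $u^{-1}(0)$ is a geodesic of the cone over $\Sigma$, and it has the same radial polynomial as its lifts. So Lemma \ref{geod} gives (C1).

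Consider a trajectory as in (C2), and choose $v_0$ with $\la u_0+tu_1,v_0\ra=1$ for all $t$. Adding a large multiple of $v_0$ to $v$ makes the radial polynomial positive on any given compact interval. By Lemma \ref{geod} the trajectory is defined on this interval. This gives (C2).

Let $y$ be as in (C3), and consider (\ref{radial}) with $\mu=1-t$ and $s=t/(1-t)$. By (\ref{value}) the radial polynomial of a lift is positive at $t=1$. Adding a large multiple of $1-t$, we make it positive on $[0,1]$. So $c$ extends to $t=1$, and $y$ converges in $P$.

Reciprocally, suppose (C1)--(C3). Take a maximal geodesic of $W$ with radial polynomial positive on $[0,1]$, and suppose that it ceases to exist at some $t_1\leq1$. Then so does its trajectory $c$. By (C1) and Lemma \ref{geod}, $u\circ c$ is not identically zero. By (C2), it is then of the form $\mu(t)\theta$ with $\dot\mu\neq0$, and we may assume $\mu>0$ just before $t_1$. There $c$ is given by (\ref{radial}), and $y$ is complete by (C2). This forces $\mu(t_1)=0$. By (\ref{value}) the geodesic $y$ is spacelike, so it converges in $P$ by (C3). Lemma \ref{extend} now extends $c$, a contradiction. Hence the model is complete by Lemma \ref{geod}. $\Box$
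\hop
A Riemannian manifold is \emph{non-trapping} if no geodesic ray stays in a compact set. In the next statement, the convergence of untrapped rays is a familiar property of scattering metrics. We include its proof.

\begin{prop}\label{closed}
Suppose that $\VV=P\times V$ is trivial, that $P$ is closed and that $\kappa$ is Riemannian. Then the model is complete if and only if all the $N_\theta$ are non-trapping.
\end{prop}
{\bf Proof.} Condition (C1) is clear. The metric $G$ is Riemannian, and we fix a Euclidean norm on $V$. By compactness and homogeneity there is a constant $C$ such that $|u|\leq C\rho$, $|\mathrm{Hess}_Gu|\leq C/\rho$ and $|Y|\leq C|du(Y)|$ for $Y\perp\ker du$. The $G$-acceleration $A$ of a trajectory is orthogonal to $\ker du$, and $du(A)=-\mathrm{Hess}_Gu(\dot c,\dot c)$. So for every vector $Y$,
\begin{equation}\label{acc}
|G(A,Y)|\leq C^3\,|\dot c|^2\,|du(Y)|/\rho .
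\end{equation}
Along a trajectory as in (C2), $\rho\geq|u|/C$ is bounded away from $0$ and $du(\dot c)$ is constant. Taking $Y=\dot c$ in (\ref{acc}), we see that $|\dot c|$ is bounded on bounded intervals. The velocity then stays in a compact subset of $TQ$, which proves (C2).

Let $y$ be a unit speed ray of $N_\theta$. Taking $Y=E$ in (\ref{acc}) gives
$$(\rho^2/2)''=1+G(A,E)=1+O(1/\rho).$$
If $y$ is not trapped, then $\rho$ is unbounded along $y$. So at some time $\rho'>0$ and $\rho$ is so large that $(\rho^2/2)''\geq1/2$ from then on. Thus $\rho$ grows at least linearly. Integrating, we get $\rho\rho'=s+O(\log s)$ and $\rho=s+O(\log s)$. Therefore
$$\kappa(y',y')=(1-\rho'^2)/\rho^2=O(s^{-3}\log s).$$
So $y$ has finite length in $P$, and it converges. On the other hand, a trapped ray with a limit in $P$ would converge in $N_\theta$, which is impossible for a geodesic ray. Hence (C3) is equivalent to the non-trapping condition. $\Box$

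\section{Lorentzian manifolds.}
\begin{thm}\label{lorentz}
Let $(M,g)$ be a complete connected manifold of signature $(n-1,1)$, $n\geq3$, on which $(*)$ has a non-constant solution. Then one of the following holds.
\begin{enumerate}
\item The metric $g$ has constant curvature $1$.
\item Up to a double cover, $M=\R\times N$ and $g=-ds^2+\cosh^2(s)h$, where $(N,h)$ is a complete Riemannian manifold.
\item Up to a double cover, $M=\{(x,w)\in P\times\R\,|\,\lambda=1+2f(x)w>0\}$ and
$$g=\frac{\kappa+2\,df\,dw}{\lambda}-\frac{d\lambda^2}{4\lambda^2}.$$
Here $(P,\kappa)$ is a closed Riemannian manifold homotopy equivalent to $S^{n-1}$, and $0$ is a regular value of $f:P\to\R$. The sets $\{f>0\}$ and $\{f<0\}$ are contractible, and the metric $df^2/f^4+\kappa/f^2$ is non-trapping on each of them.
\end{enumerate}
Reciprocally, the manifolds described in 2 and 3 are complete, and $(*)$ has a non-constant solution on each of them.
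\end{thm}
{\bf Proof.} The case $\wT^2=-\Id$ requires a cone of neutral signature, so it does not occur. Suppose that the cone is decomposable. By \cite[Theorems 3 and 4]{Mo}, we are then in case 1 or 2, or else the universal cover of $M$ is a warped product over a negative definite hyperbolic space of dimension at least $2$. The signature excludes this last possibility. The converse for case 2 is also in \cite{Mo}. The converse for case 3 follows from Propositions \ref{converse} and \ref{closed}.

There remains the case $\wT^2=0$. Then $k=1$, $a=n-1$ and $b=0$. By Theorem \ref{main}, $M$ is a model over a manifold $P$ of dimension $n-1$. Changing the sign of $T$ and passing to a double cover if necessary, we may assume that $\VV$ is the trivial Euclidean line bundle. The hypersurface $\Sigma=f^{-1}(0)$ is non-empty by Proposition \ref{flat}, and $f$ changes sign across it.

Let $N$ be a component of $P\setminus\Sigma$. By Theorem \ref{complete} it is a complete Riemannian manifold for $h=df^2/f^4+\kappa/f^2$. Fix $y_0\in N$. For each unit vector $Y\in T_{y_0}N$, the trajectory
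$$c_Y(t)=(1-t)\cdot\exp_{y_0}\Big(\frac{t}{1-t}Y\Big)$$
extends to $[0,1]$. As a geodesic of $\nabla^Q$, it depends continuously on its initial velocity. Projecting to $P$, we get a continuous map $S^{n-2}\times[0,1]\to P$. By the Hopf--Rinow theorem it sends $\{t<1\}$ onto $N$, and it sends $\{t=1\}$ into $\Sigma$. So $\overline N$ is compact. Its boundary is the image of $S^{n-2}$, hence a single component of $\Sigma$. As $P$ is connected, it is the union of exactly two such sets $\overline N_+$ and $\overline N_-$, and $\Sigma$ is connected. In particular $P$ is closed.

On the compact family of trajectories above, $\rho$ is bounded away from $0$ and $|u|=1-t$. So $f(\exp_{y_0}(sY))$ tends to $0$ uniformly in $Y$ as $s\to\infty$, and $\exp_{y_0}$ is proper. A regular value of $\exp_{y_0}$ is therefore joined to $y_0$ by finitely many geodesics. But by Serre's theorem \cite{Se}, any two distinct points of a complete non-contractible Riemannian manifold are joined by infinitely many geodesics. So $N_+$ and $N_-$ are contractible. (This is the usual argument for non-trapping manifolds, see \cite{PSU}.) By van Kampen's theorem $P$ is simply connected. Excision and Lefschetz duality give $\widetilde H_j(P)\cong H_j(\overline N_+,\Sigma)\cong H^{n-1-j}(\overline N_+)$. Thus $P$ is a homotopy sphere.

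Finally, the cone over the section $w=Cf$, $C>0$, is the submanifold $\{v=Cu\}$ of $W$. The tensor induced on it is $G+2C\,du^2$. This is positive definite for large $C$, because $G$ is positive definite on $\ker du$ and $P$ is compact. After this change of section $\kappa$ is Riemannian, and Proposition \ref{closed} gives the non-trapping property. $\Box$
\hop
On a simply connected Lorentzian cone, a parallel lightlike line field is spanned by a parallel vectorfield (\cite[Section 9]{ACGL}). So Theorem \ref{lorentz} also lists the complete simply connected manifolds of signature $(n-1,1)$, $n\geq 3$, whose cone has reducible holonomy.

\section{Examples.}
\subsection{Real analytic examples.}\label{analytic}
The examples of \cite[Section 5]{Mo} have constant curvature near $\alpha^{-1}(0)$ and are not shown to be complete. It is asked there whether real analytic examples with non-constant curvature exist. If $\alpha$ has a critical point, then $a\geq1$, that is $k\leq\min(p,q)$. In dimension at least $3$ this is the only restriction.

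\begin{thm}\label{examples}
Let $p+q\geq3$ and $1\leq k\leq\min(p,q)$. There is a complete real analytic model of signature $(p,q)$ such that $\wT$ has rank $k$, $\alpha$ has critical points, and the curvature is not constant on any open set. The signature of $\la\,,\ra$ can be prescribed.
\end{thm}
{\bf Proof.} Put $a=p+1-k$ and $b=q-k$. Let $V=\R^k$, with any non-degenerate form $\la\,,\ra$. We write $(u,x)$ for a point of $(\R^k\times\R^a)\setminus\{0\}$ and put $\rho^2=|u|^2+|x|^2$, with Euclidean norms. In all cases below $u^{-1}(0)\neq\emptyset$, so $\alpha$ has critical points. Since $\hR(\cdot,L)=0$, the curvature of $g$ can only be constant on an open set if the cone is flat there. By analyticity it is thus enough to check that $\hR\not\equiv0$.
\hop
\emph{The case $b\geq1$.} Let $(B,g_B)$ be any complete analytic Riemannian manifold of dimension $b$. Take $P=S^p\times B$ and
$$G=|du|^2+|dx|^2-\rho^2g_B .$$
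The cone of the model is the warped product of a flat manifold and $(B,-g_B)$, with warping function $\rho$. The Hessian of $\rho$ vanishes nowhere, so $\hR$ vanishes nowhere.

The manifold $\Sigma$ is the product $S^{a-1}\times(B,-g_B)$, so (C1) holds. Along a trajectory $(u,x,y)$, the curve $y$ is a reparameterized geodesic of $B$, the quantity $\nu=\rho^4g_B(\dot y,\dot y)\geq0$ is constant, and $\ddot x=-\nu x/\rho^4$. If $|u|$ is bounded away from $0$, then $\ddot x$ and $\dot y$ are bounded. This gives (C2).

On a unit spacelike geodesic of $N_\theta$ we have $|\dot x|^2=1+\nu/\rho^2$, hence
$$(\rho^2/2)''=1+\nu|\theta|^2/\rho^4\geq1 .$$
So $\rho$ grows at least linearly, $\ddot x=O(s^{-3})$ and $|\dot y|=O(s^{-2})$. Thus $\dot x$ tends to a unit vector and $y$ converges. This gives (C3).
\hop
\emph{The case $b=0$.} Here $p\geq2$. Take $P=S^p$ and
$$G=|du|^2+|dx|^2+\rho^{-2}\omega^2,$$
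where $\omega=u_1du_2-u_2du_1$ if $k\geq2$, and $\omega=x_1dx_2-x_2dx_1$ if $k=1$. This is the cone over a Riemannian metric on $S^p$, so Proposition \ref{closed} applies.

If $k\geq2$, each $N_\theta$ is a Euclidean space, so the model is complete. The Christoffel symbols of the first kind of (\ref{cone}) with an index $v_i$ vanish. Those with last index $x_i$ vanish unless the two other indices are $u$-indices. The quadratic terms in the coordinate formula for the curvature therefore drop out of the following component, and we get
\begin{equation}\label{curv}
\hg\big(\hR(\partial_{x_1},Y)Y',\partial_{x_1}\big)=-\tfrac12\,\partial_{x_1}^2(\rho^{-2})\;\omega(Y)\,\omega(Y').
\end{equation}
Hence $\hR\not\equiv0$.

If $k=1$, then in polar coordinates on $N_\theta=\R^a$ we have
$$h=dt^2+t^2g_{S^{a-1}}+\frac{t^4}{|\theta|^2+t^2}\,\omega_0^2 ,$$
where $\omega_0$ is the restriction of $\omega$ to the unit sphere. The metrics of the spheres $\{t=\mathrm{const}\}$ have positive definite derivative in $t$. So $t^2$ has positive definite Hessian, $h$ is non-trapping, and the model is complete. The $(x_1,x_2)$-plane is totally geodesic in $N_\theta$ and is not flat. The curvature of $h$ is the one induced by $\hR$ on $K/L$, so $\hR\not\equiv0$. $\Box$

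\subsection{The case $p<q$.}
\begin{thm}\label{sharp}
For all $1\leq p<q$ there is a complete analytic manifold of signature $(p,q)$, with a parallel tensor $T$ on its cone such that $\wT^2=0$ and $k=1$, which is not isomorphic to a model. If $p$ is odd and $q\geq p+3$, it can be chosen simply connected.
\end{thm}
{\bf Proof.} In the cone over a model, the leaves of $L$ are open convex subsets of vector spaces. So it is enough to produce examples in which $L$ has a compact leaf. Below, a dot denotes the real Euclidean scalar product, and $u_1,v_1$ are the first real coordinates of $u,v$.

Consider the pseudo-sphere
$$S^{p,q}=\{(u,v,x,x',z)\in\C\times\C\times\R^{p-1}\times\R^{p-1}\times\R^{q-p-1}\ |\ 2u\cdot v+2x\cdot x'-|z|^2=1\}$$
and its isometry $\gamma(u,v,x,x',z)=(u,v+iu,2x,x'/2,z)$, which preserves $T=du_1^2$. Suppose that $m_j\to m$, that $\gamma^{n_j}m_j$ converges, and that $|n_j|\to\infty$. Then $u=0$ at $m$, and $x=0$ or $x'=0$ at $m$. This is impossible on $S^{p,q}$. So $\Z$ acts properly, hence freely, and the quotient is complete. The leaf of $L=\R\partial_{v_1}$ through $(i,i/2,0,0,0)$ is translated along itself by $\gamma$. It becomes a circle in the quotient.

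Now let $p=2j-1$ and $q\geq p+3$. Let $Y=S^3\times\R^{q-p-3}\to B=S^2\times\R^{q-p-3}$ be the Hopf fibration, with its standard connection form $\eta$, and let $g_B$ be the standard metric of $B$. The group $\R$ acts freely and properly on $\{(u,v)\in\C^j\times\C^j\,|\,u\cdot v>0\}\times Y$ by
$$t\cdot(u,v,y)=(u,\,v+t\,iu,\,e^{it}y).$$
The tensor $2\,du\cdot(dv-\eta\,iu)-|u|^2g_B$ descends to a metric $\hg$ of signature $(p+1,q)$ on the quotient. As in Proposition \ref{converse}, the dilations of $(u,v)$ make this quotient a cone $\hM$, with $r^2=2u\cdot v$. The vectorfields $\partial_{v_l}$ are Killing and dual to the closed forms $du_l$, so they are parallel. We take $T=du_1^2$.

Consider a geodesic with radial polynomial positive on $[0,1]$. Along it $u$ is affine. This affine function has no zero $t_0\in[0,1]$, because $\hg\leq0$ on $\ker du$, which would contain $E+t_0\dot c(0)$. The projection $\bar y$ of the geodesic to $B$ satisfies
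$$\frac{D}{dt}\big(|u|^2\dot{\bar y}\big)=\pm(iu\cdot\dot u)\,F\dot{\bar y},$$
where $F$ is the skew endomorphism defined by $d\eta$. So $|u|^2|\dot{\bar y}|$ is constant and $\bar y$ extends to $[0,1]$. In a local trivialization of $Y$, the remaining equation expresses $\ddot v$ in terms of $u$ and $\bar y$ only. Thus the geodesic is defined on $[0,1]$, and the base $M$ is complete by Lemma \ref{geod}.

At a point where $iu$ is the first real basis vector, the leaf of $L$ is the curve $[u,v+t\,iu,y]=[u,v,e^{-it}y]$. It is a circle, and it is contractible because it lies in the image of the simply connected manifold $Y$. So it lifts to a circle in the cone over the universal cover of $M$. $\Box$

\section{Application to projective geometry.}
The \emph{degree of mobility} of $g$ is the dimension of the space of symmetric $2$-tensorfields $A$ such that
$$D_ZA(X,Y)=\nu(X)g(Y,Z)+\nu(Y)g(X,Z)$$
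for some $1$-form $\nu$. Its non-degenerate elements parameterize the metrics projectively equivalent to $g$, see \cite{KM}.

At the end of \cite{Mo}, Mounoud considers the complete metrics with non-constant curvature and degree of mobility greater than $2$ that are projectively but not affinely equivalent to another metric. He asks whether all of them are among those of his Example 6.3. These form two families. In the first, the universal cover of the cone has a timelike parallel vectorfield. In the second, the curvature is constant on an open set. The answer is negative.

\begin{cor}\label{proj}
For each $p\geq2$ there is a complete real analytic metric $g$ of signature $(p,2)$ on $S^p\times\R^2$ such that
\begin{enumerate}
\item $g$ is projectively but not affinely equivalent to another metric,
\item the degree of mobility of $g$ is at least $4$,
\item the curvature of $g$ is not constant on any open set, and its cone has no timelike parallel vectorfield.
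\end{enumerate}
\end{cor}
{\bf Proof.} Take the model of Section \ref{analytic} with $k=2$, $b=0$ and $\la\,,\ra$ positive definite. Then $\alpha\geq0$. By \cite[Proposition 6.1]{Mo}, a non-constant solution of $(*)$ that is bounded below yields a metric as in 1.

The tensors $\hg$, $du_1^2$, $du_1du_2$ and $du_2^2$ are parallel and linearly independent. By \cite[Lemma 2.4]{Mo}, the restriction to $TM$ of a parallel tensor $T'$ solves the equation above, with $\nu=-\frac12d\alpha'$ and $\alpha'=T'(\xi,\xi)$. If this restriction vanishes, then $\alpha'$ is constant and $T'=\alpha'\hg$, so $T'=0$. This proves 2.

Let $Y$ be a parallel vectorfield on the cone. By (\ref{curv}) we have $u_1du_2(Y)-u_2du_1(Y)=0$ on a dense set. The functions $du_1(Y)$ and $du_2(Y)$ are constant, so they vanish and $Y\in K$. As $b=0$, the metric $\hg$ is non-negative on $K$. Together with Theorem \ref{examples}, this proves 3. $\Box$

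\end{document}
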